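# Circles instead of vortex balls: a short proof of the mean-field limit for thin superconducting films

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alama, Bronsard and Galvão-Sousa proved that the Ginzburg–Landau energy of a thin film in a strong field Γ-converges to a planar vortex-density functional as the thickness tends to zero and $\kappa\to\infty$, at arbitrary relative rates. We give a short, self-contained proof. The lower bound and the compactness of the Jacobians follow from Plancherel's theorem and the fact that circulations around circles are almost quantized. The recovery sequence is a product of independent random vortices.

## 1. Introduction

### Setting

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain, not necessarily simply connected, and let $f<g$ be continuous on $\overline\omega$. (In [1] these data are smooth.) Primes denote horizontal components. Put
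$$a=g-f,\qquad \Omega=\{(x',x_3):x'\in\omega,\ f(x')<x_3<g(x')\},\qquad L=\log\kappa .$$
Fix $H\in\mathbb R^3$ and let
$$\hat A=\big(H_2x_3-\tfrac12H_3x_2,\ \tfrac12H_3x_1-H_1x_3,\ 0\big),\qquad\text{so that }\operatorname{curl}\hat A=H .$$
Let $\mathcal H$ be the completion of the divergence-free fields in $C_c^\infty(\mathbb R^3;\mathbb R^3)$ in the norm $\|\nabla\alpha\|_2=\|\operatorname{curl}\alpha\|_2$. A pair $(u,A)$ is *admissible* if $u\in H^1(\Omega;\mathbb C)$ and $A=L(\hat A+\alpha)$ with $\alpha\in\mathcal H$. The rescaled energy of [1] is
$$
\begin{aligned}
I_{\varepsilon,\kappa}(u,A)={}&\frac1{L^2}\int_\Omega\Big(\frac12|(\nabla'-iA')u|^2+\frac1{2\varepsilon^2}|(\partial_3-iA_3)u|^2+\frac{\kappa^2}4(1-|u|^2)^2\Big)\\
&+\frac12\int_{\mathbb R^3}\Big(|(\operatorname{curl}\alpha)_3|^2+\frac1{\varepsilon^2}|(\operatorname{curl}\alpha)'|^2\Big).
\end{aligned}
$$

The current, normalized current, Jacobian and energy density of $u$ are
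$$j(u)=\operatorname{Im}(\bar u\nabla u),\qquad v(u)=j(u)/|u|\quad(\text{zero where }u=0),$$
$$J(u)=\tfrac12\operatorname{curl}j(u)=\nabla\operatorname{Re}u\times\nabla\operatorname{Im}u,\qquad e_\kappa(u)=\tfrac12|\nabla u|^2+\tfrac{\kappa^2}4(1-|u|^2)^2 .$$
They satisfy the pointwise bounds
$$|v_k(u)|\le|\partial_ku|,\qquad |J(u)|\le\tfrac12|\nabla u|^2,\qquad |j(u)-v(u)|\le\big|1-|u|\big|\,|\nabla u|\le\frac{\sqrt2}{\kappa}e_\kappa(u).\tag{1}$$

Let $\mathcal Z$ be the set of fields $j_*=(j_*'(x'),0)\in L^2(\Omega;\mathbb R^3)$ for which $J_*=\frac12\operatorname{curl}j_*$ is a finite measure. For such a field define
$$I_*(j_*)=|J_*|(\Omega)+\frac12\int_\Omega|j_*-\hat A|^2 .$$
Put $B(x')=\hat A'(x',\frac{f+g}2)$, so that $\hat A'=B+(x_3-\frac{f+g}2)(H_2,-H_1)$. Integrating in $x_3$ gives
$$I_*(j_*)=\frac12\int_\omega a\,d|\operatorname{curl}j_*'|+\frac12\int_\omega a\,|j_*'-B|^2+\frac{|H'|^2}{24}\int_\omega a^3 .\tag{2}$$
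The first two terms form the functional $I_\infty(j_*;F_*)$ of [1], with effective field $F_*=\operatorname{curl}B=H_3-H'\cdot\nabla'\frac{f+g}2$.

For a bounded open set $U$, let $C_0^\gamma(U)$ be the space of $\gamma$-Hölder functions vanishing on $\partial U$, extended by zero. Its norm is $\|\varphi\|_{C^\gamma}=\|\varphi\|_\infty+[\varphi]_\gamma$.

**Theorem** (Alama–Bronsard–Galvão-Sousa [1]). *Let $\varepsilon_n\to0$ and $\kappa_n\to\infty$ be arbitrary sequences. Write $I_n=I_{\varepsilon_n,\kappa_n}$ and $L=\log\kappa_n$.*

**(i)** *Let $(u_n,A_n)$ be admissible with $\sup_n I_n(u_n,A_n)<\infty$. Then there are a subsequence and $j_*\in\mathcal Z$ such that*
$$|u_n|\to1\text{ in }L^4(\Omega),\qquad A_n/L-\hat A\rightharpoonup0\text{ in }\mathcal H,\qquad v(u_n)/L\rightharpoonup j_*\text{ in }L^2(\Omega),$$
$$J(u_n)/L\to J_*\quad\text{in the norm of }C_0^\gamma(\Omega)^*\text{ for all }0<\gamma<1,\tag{3}$$
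*and $\liminf I_n(u_n,A_n)\ge I_*(j_*)$.*

**(ii)** *For every $j_*\in\mathcal Z$ there are admissible $(u_n,A_n)$ such that $j(u_n)/L\to j_*$ in $L^p(\Omega)$ for all $p<2$, $J(u_n)/L\to J_*$ weakly as measures and in the sense of (3), and $I_n(u_n,A_n)\to I_*(j_*)$.*

These are the two main theorems of [1]. Their printed statements differ from their proofs in three small places, and Section 5 shows that the readings adopted here are necessary.

### Previous proofs

The proof of (i) in [1] uses defect measures and the product estimate of Sandier and Serfaty [12]. That estimate contains the main difficulty. Like the Jacobian estimate of Jerrard and Soner [8], it rests on the vortex-ball construction of Jerrard [7] and Sandier [10], applied on two-dimensional slices.

The proof of (ii) in [1] follows [9, 11]. It uses a weighted Hodge decomposition, rounding of the periods around the holes of $\omega$, a lemma from [9] that places well-separated points, and near-diagonal estimates for a variable-coefficient Green function.

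The corresponding limits for fixed domains are due to Sandier–Serfaty [11] and Jerrard–Soner [9] in two dimensions, and to Baldo, Jerrard, Orlandi and Soner [4] in three, the last relying on [2, 9]. Alicandro and Ponsiglione [3] gave short proofs in the planar regime of energy $O(L)$. To my knowledge, all previous routes to the sharp lower bound in (i) depend on a ball construction.

### What is new

The contribution is the proof.

* **Lower bound.** Proposition 3 is a Jacobian estimate with the sharp leading constant, proved from scratch by averaging over circles of all centres and radii. Vortices are never located, and no balls are grown or merged. This one estimate gives compactness, the reduction to two dimensions and the lower bound.
* **Upper bound.** The recovery sequence is an explicit product whose expected energy is found by expanding a square. It needs no boundary value problem, no separation of points and no special treatment of holes.

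No result from Ginzburg–Landau theory is assumed. Beyond basic facts on Sobolev spaces and measures, we use Plancherel's theorem, the Bessel recurrences and the law of large numbers.

Several ingredients have known antecedents. The inequality $d^2\ge|d|$ for degrees on circles also underlies [7, 10]. Lemma 2 is a Fourier form of the Fefferman–de la Llave decomposition of the Coulomb kernel into balls [5, 6]. The normalization $v(u)$ comes from [9]. In Section 3, Step 1 follows [1], and the stretching in Step 3 is in the spirit of [12]. Independent sampling is a standard source of trial states for Coulomb gases; see [13].

## 2. A Jacobian estimate by averaging over circles

**Lemma 1.** *Let $S$ be a circle with unit tangent $\tau$, and let $u\in H^1(S;\mathbb C)$. Then, with a universal constant $C$,*
$$2\pi\Big|\oint_Sj(u)\cdot\tau\Big|\le\Big(\oint_Sv(u)\cdot\tau\Big)^2+CW,\qquad W=\oint_S\big|1-|u|\big|\,|\partial_\tau u| .$$

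*Proof.* Put $\rho=|u|$ and $t=\oint v(u)\cdot\tau$. We claim that $\operatorname{dist}(t,2\pi\mathbb Z)\le16\pi W$. There are three cases.

* If $\min\rho\ge\frac12$, write $u=\rho e^{i\theta}$ locally. Then $\oint\partial_\tau\theta\in2\pi\mathbb Z$ and $|t-\oint\partial_\tau\theta|\le\oint|\rho-1||\partial_\tau\theta|\le2W$.
* If $\max\rho\le\frac34$, then $|t|\le\oint|\partial_\tau u|\le4W$.
* Otherwise $\rho$ crosses $[\frac12,\frac34]$, so $W\ge\oint|1-\rho||\partial_\tau\rho|\ge\frac1{16}$. The distance is always at most $\pi$.

This proves the claim. Every real $t$ satisfies
$$2\pi|t|-t^2=|t|\,(2\pi-|t|)\le2\pi\operatorname{dist}(t,2\pi\mathbb Z).$$
Since $|\oint j(u)\cdot\tau-t|\le W$, the lemma follows. ∎

For $x\in\mathbb R^3$, let $D_r(x)$ be the horizontal disc with centre $x$ and radius $r$, and let $S_r(x)$ be its boundary circle. For $V\in L^2(\mathbb R^3;\mathbb R^2)$ define
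$$\Gamma_rV(x)=\oint_{S_r(x)}V\cdot\tau,\qquad Q_R(V)=\frac1{2\pi^2}\int_0^R\|\Gamma_rV\|_2^2\,\frac{dr}{r^3}.$$
Fields defined on a subset of $\mathbb R^3$ are extended by zero. Note that $Q_R^{1/2}$ is a seminorm.

**Lemma 2.** *We have $Q_\infty(V)\le\|V\|_2^2$. In particular, $Q_R(V)\to0$ as $R\to0$ for each fixed $V$.*

*Proof.* Write $z^\perp=(-z_2,z_1)$ and $\nu_\theta=(\cos\theta,\sin\theta)$. Let $\mathcal B_k$ be the Bessel function of the first kind of order $k$. The operator $\Gamma_r$ has Fourier multiplier
$$r\int_0^{2\pi}e^{ir\xi'\cdot\nu_\theta}\,\nu_\theta^\perp\,d\theta=2\pi i\,r\,\mathcal B_1(r|\xi'|)\,\frac{\xi'^\perp}{|\xi'|}.$$
Plancherel's theorem and the substitution $t=r|\xi'|$ give
$$Q_\infty(V)\le\|V\|_2^2\int_0^\infty2\mathcal B_1(t)^2\,\frac{dt}t .$$
The recurrences $\mathcal B_0'=-\mathcal B_1$ and $\mathcal B_1'=\mathcal B_0-\mathcal B_1/t$ give $2\mathcal B_1^2/t=-(\mathcal B_0^2+\mathcal B_1^2)'$. The last integral is therefore at most $\mathcal B_0(0)^2+\mathcal B_1(0)^2=1$. ∎

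**Proposition 3.** *Let $U\subset\mathbb R^3$ be bounded and open, and let $u\in H^1(U;\mathbb C)$ have finite energy $E=\int_Ue_\kappa(u)$. For $0<\delta<R$ and $\varphi\in C_0^\gamma(U)$,*
$$\Big|\int_U\varphi\,J_3(u)\Big|\le\frac{\|\varphi\|_\infty}{\log(R/\delta)}\Big(\frac12Q_R\big(v'(u)\big)+\frac{CE}{\kappa\delta}\Big)+2R^\gamma[\varphi]_\gamma E,$$
*where $C$ is universal.*

*Proof.* Write $J_3=J_3(u)$ and $v'=v'(u)$. Let $M_r$ denote averaging over $D_r(x)$, and let $U_R=\{x\in U:\operatorname{dist}(x,\partial U)>R\}$.

Fix $r\le R$. For almost every $x\in U_R$, the restriction of $u$ to $S_r(x)$ is in $H^1$, and Stokes' formula holds:
$$\oint_{S_r(x)}j(u)\cdot\tau=2\pi r^2M_rJ_3(x).$$
Indeed, take smooth maps converging to $u$ in $H^1(U)$. By Fubini's theorem, a subsequence converges in $H^1(D_r(x))$ and in $H^1(S_r(x))$ for almost every $x$.

Lemma 1 and (1) now give
$$4\pi^2r^2|M_rJ_3(x)|\le|\Gamma_rv'(x)|^2+\frac C\kappa\oint_{S_r(x)}e_\kappa(u).$$
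Integrating in $x$, we obtain
$$\int_{U_R}|M_rJ_3|\le\frac{\|\Gamma_rv'\|_2^2}{4\pi^2r^2}+\frac{CE}{\kappa r}.$$

Let $\psi=\varphi\mathbf 1_{U_R}$. Since $\varphi$ vanishes on $\partial U$, we have $|\varphi-\psi|\le R^\gamma[\varphi]_\gamma$. Also $|\varphi-M_r\varphi|\le R^\gamma[\varphi]_\gamma$, and so $|\varphi-M_r\psi|\le2R^\gamma[\varphi]_\gamma$. The operator $M_r$ is symmetric and $\int_U|J_3|\le E$. Hence
$$
\begin{aligned}
\Big|\int_U\varphi J_3\Big|&\le\Big|\int_{U_R}\psi\,M_rJ_3\Big|+2R^\gamma[\varphi]_\gamma E\\
&\le\|\varphi\|_\infty\Big(\frac{\|\Gamma_rv'\|_2^2}{4\pi^2r^2}+\frac{CE}{\kappa r}\Big)+2R^\gamma[\varphi]_\gamma E .
\end{aligned}
$$
Average this inequality over $r\in(\delta,R)$ with respect to $dr/r$. ∎

When $R$ is small, subtracting a fixed field from $v'/L$ hardly changes $Q_R$. This gives the form of the estimate that we use.

**Corollary 4.** *Suppose that $\kappa_n\to\infty$ and $\int_Ue_{\kappa_n}(u_n)=O(L^2)$. Fix $V\in L^2(U;\mathbb R^2)$ and $0<\gamma<1$. Then for all $\varphi\in C_0^\gamma(U)$,*
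$$\Big|\int_U\varphi\,\frac{J_3(u_n)}L\Big|\le\frac12\Big\|\frac{v'(u_n)}L-V\Big\|_2^2\,\|\varphi\|_\infty+o(1)\,\|\varphi\|_{C^\gamma},\tag{4}$$
*where $o(1)$ does not depend on $\varphi$. The same holds after any permutation of the coordinates.*

*Proof.* In Proposition 3 take $\delta=L/\kappa_n$ and $R=e^{-\sqrt L}$. Then
$$\log(R/\delta)=(1+o(1))L,\qquad E/(\kappa_n\delta)=O(L),\qquad R^\gamma E\to0 .$$
By Lemma 2,
$$Q_R\big(v'(u_n)/L\big)^{1/2}\le\|v'(u_n)/L-V\|_2+Q_R(V)^{1/2}.$$
The first term on the right is bounded by (1), and the second tends to zero. Dividing the estimate of Proposition 3 by $L$ gives (4). ∎

We also record a standard compactness fact.

**Lemma 5.** *Let $T_n$ and $T$ be finite measures on $\Omega$, with $T_n\to T$ as distributions. If $(T_n)$ is bounded in $C_0^\beta(\Omega)^*$ and $0<\beta<\gamma<1$, then $T_n\to T$ in the norm of $C_0^\gamma(\Omega)^*$.*

*Proof.* By boundedness, $T_n\to T$ uniformly on compact subsets of the closure of $C_c^\infty(\Omega)$ in $C_0^\beta$. Now
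$$[\varphi]_\beta\le(2\|\varphi\|_\infty)^{1-\beta/\gamma}[\varphi]_\gamma^{\beta/\gamma},$$
so on the unit ball of $C_0^\gamma$, uniform convergence implies convergence in $C_0^\beta$. This ball is thus compact in $C_0^\beta$ by the Arzelà–Ascoli theorem. It lies in the closure of $C_c^\infty(\Omega)$, as one sees by mollifying $\operatorname{sgn}(\varphi)(|\varphi|-t)_+$ and letting $t\downarrow0$. ∎

## 3. Proof of (i)

We may first pass to a subsequence realizing $\liminf I_n(u_n,A_n)$. Write $A_n=L(\hat A+\alpha_n)$ and $v_n=v(u_n)$.

**Step 1: modulus and magnetic field.** The potential term gives
$$\int_\Omega(1-|u_n|)^4\le\int_\Omega(1-|u_n|^2)^2\le CL^2/\kappa_n^2\to0 .$$
The field term shows that $\alpha_n$ is bounded in $\mathcal H$ and that $(\operatorname{curl}\alpha_n)'\to0$ in $L^2$. Any weak limit point $\alpha$ therefore has $\operatorname{curl}\alpha=(0,0,\ell)$ with $\ell\in L^2(\mathbb R^3)$. Taking the divergence gives $\partial_3\ell=0$, so $\ell=0$ and $\alpha=0$.

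Thus $\alpha_n\rightharpoonup0$ in $\mathcal H$. By the Sobolev and Rellich theorems on a ball containing $\Omega$, we get $A_n/L\to\hat A$ in $L^4(\Omega)$. Now
$$\|\partial_ku_n\|_2\le\|(\partial_k-iA_{n,k})u_n\|_2+\|A_{n,k}\|_4\|u_n\|_4 .$$
Since $\hat A_3=0$ and $\varepsilon_n\to0$, it follows that
$$\int_\Omega e_{\kappa_n}(u_n)=O(L^2),\qquad\|\partial_3u_n\|_2=o(L).\tag{5}$$

**Step 2: compactness.** By (1) and (5), along a subsequence $v_n/L\rightharpoonup j_*=(j_*',0)$ in $L^2(\Omega)$, and $\|j(u_n)-v_n\|_1\to0$. Hence $j(u_n)/L\to j_*$ and $J(u_n)/L\to J_*=\frac12\operatorname{curl}j_*$ as distributions.

Apply (4) with $V=0$ in each of the three coordinate planes. This shows that $J_*$ is a finite measure and that $J(u_n)/L$ is bounded in $C_0^\beta(\Omega)^*$ for every $\beta\in(0,1)$. Lemma 5 gives (3).

**Step 3: the limit is two-dimensional.** Fix $s>0$ and $\varphi\in C_c^\infty(\Omega)$. On the stretched domain $U=\{(x',sx_3):x\in\Omega\}$, consider $u_n(y',y_3/s)$ and $\varphi(y',y_3/s)$. The energy is still $O(L^2)$, and $\int\varphi J_1(u_n)$ is unchanged. Apply (4) in the $(y_2,y_3)$-plane with $V=0$, and use (1) and (5):
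$$\Big|\int_\Omega\varphi\,dJ_{*,1}\Big|\le\|\varphi\|_\infty\limsup_n\frac{s\|\partial_2u_n\|_2^2+s^{-1}\|\partial_3u_n\|_2^2}{2L^2}\le Cs\|\varphi\|_\infty .$$
Here $C$ does not depend on $s$. Letting $s\to0$ gives $J_{*,1}=0$, and in the same way $J_{*,2}=0$.

Since $j_{*,3}=0$, this says that $\partial_3j_*'=0$. The vertical sections of $\Omega$ are intervals, so $j_*'$ depends only on $x'$. Thus $j_*\in\mathcal Z$.

**Step 4: the lower bound.** Apply (4) with $V=j_*'$, let $n\to\infty$, and take the supremum over $\varphi\in C_c^\infty(\Omega)$ with $|\varphi|\le1$. This gives
$$|J_*|(\Omega)\le\tfrac12\liminf_n\|v_n'/L-j_*'\|_2^2 .\tag{6}$$
Taking the imaginary part of $(\bar u/|u|)(\nabla'-iA')u$ shows that
$$|(\nabla'-iA')u|\ge\big|v'(u)-|u|A'\big|,$$
and this is trivially true where $u=0$. By Step 1, $|u_n|A_n'/L\to\hat A'$ in $L^2(\Omega)$. Using $v_n'/L\rightharpoonup j_*'$ to expand the square, we get
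$$
\begin{aligned}
I_n(u_n,A_n)&\ge\tfrac12\|v_n'/L-\hat A'\|_2^2+o(1)\\
&=\tfrac12\|v_n'/L-j_*'\|_2^2+\tfrac12\|j_*'-\hat A'\|_2^2+o(1).
\end{aligned}
$$
Together with (6), this proves (i). ∎

## 4. Proof of (ii)

We first approximate the current by a smooth field defined on the whole plane. After that, the topology of $\omega$ plays no role.

**Lemma 6.** *Let $j\in L^2(\omega;\mathbb R^2)$, and suppose that $\mu=\operatorname{curl}j$ is a finite measure on $\omega$. There are $b_t\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ such that, as $t\to0$,*
$$b_t\to j\text{ in }L^2(\omega),\qquad\limsup\int_\omega a\,|\operatorname{curl}b_t|\le\int_\omega a\,d|\mu| .$$

*Proof.* We use the usual inward mollification. Since $\omega$ is Lipschitz, there are finitely many nonnegative $\chi_i\in C_c^\infty(\mathbb R^2)$ with $\sum\chi_i=1$ on $\overline\omega$, and nonnegative mollifiers $\eta^i_t=t^{-2}\eta^i(\cdot/t)$, with the following property. For small $t$ and $x\in\overline\omega\cap\operatorname{supp}\chi_i$, the function $\eta_t^i(x-\cdot)$ is supported in $\omega$. (Near the boundary, take $\eta^i(-\,\cdot)$ supported in an interior cone.)

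Extend $j$ and $\mu$ by zero and put $b_t=\sum\chi_i\,(\eta_t^i*j)$. Then $b_t\to j$ in $L^2(\omega)$, and in $\omega$
$$\operatorname{curl}b_t=\sum\chi_i\,(\eta^i_t*\mu)+\sum(\nabla\chi_i)^\perp\cdot(\eta^i_t*j).$$
The second sum tends in $L^2(\omega)$ to $\sum(\nabla\chi_i)^\perp\cdot j=0$. For the first, Fubini's theorem and dominated convergence give
$$\sum\int_\omega a\chi_i\,(\eta_t^i*|\mu|)\to\sum\int_\omega a\chi_i\,d|\mu|=\int_\omega a\,d|\mu| .\qquad∎$$

**Proposition 7.** *Let $b\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ and $\mu=\operatorname{curl}b$. There are random Lipschitz maps $u=u_\kappa:\omega\to\mathbb C$ with $|u|\le1$ such that, as $\kappa\to\infty$,*
$$\frac{\mathbb E\,e_\kappa(u)}{L^2}\le\frac{|\mu|+|b|^2}2+o(1),\qquad\frac{\mathbb E|J(u)|}L\le\frac{|\mu|}2+o(1)$$
*uniformly on $\omega$, and $\mathbb E\|j(u)/L-b\|_{L^1(\omega)}\to0$.*

*Proof.* Let $m=\frac1{2\pi}\int_{\mathbb R^2}|\mu|$. By changing $b$ away from $\overline\omega$, we may assume that $m>0$. Let $K(z)=z^\perp/|z|^2=\nabla\arg z$. Since $\operatorname{curl}K=2\pi\delta_0$, there is a smooth function $\phi$ on $\mathbb R^2$ with
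$$b=\nabla\phi+\tfrac1{2\pi}K*\mu .$$

Let $N=\lceil mL\rceil$. Choose independent points $Y_1,\dots,Y_N\in\mathbb R^2=\mathbb C$ with density $|\mu|/(2\pi m)$, and put $\sigma_k=\operatorname{sgn}\mu(Y_k)$. Let $q^+(z)=z/\max(|z|,\kappa^{-1})$ and $q^-=\overline{q^+}$. Define
$$u=\prod_{k=1}^Nq_k,\qquad q_k(x)=e^{i\phi(x)/m}\,q^{\sigma_k}(x-Y_k).$$

*One factor.* Fix $x\in\omega$. All $O(\cdot)$ and $o(\cdot)$ terms below are uniform in $x$. The phase gradient of $q_k$ at $x$ is
$$X_k=\nabla\phi(x)/m+\sigma_kK(x-Y_k),$$
and it satisfies $\mathbb EX_k=b(x)/m$ and $\mathbb E|X_k|\le C$. The event $\mathcal C_k=\{|x-Y_k|\le\kappa^{-1}\}$ has probability
$$\mathbb P(\mathcal C_k)=\frac{|\mu(x)|+O(\kappa^{-1})}{2m\kappa^2}.\tag{7}$$
Off $\mathcal C_k$ we have $|q_k|=1$ and $\nabla q_k=iq_kX_k$. On $\mathcal C_k$ we have $|\nabla q_k|\le\sqrt2\kappa+C$ almost surely. Also $\mathbb E[|X_k|\mathbf 1_{\mathcal C_k}]=O(\kappa^{-1})$. Therefore
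$$\mathbb E[\bar q_k\nabla q_k]=\frac{i\,b(x)}m+O(\kappa^{-1}),$$
$$\mathbb E|\nabla q_k|^2=\int_{|x-y|>1/\kappa}\frac{|\mu(y)|\,dy}{2\pi m|x-y|^2}+O(1)=\frac{|\mu(x)|}mL+O(1).$$
The last equality holds because $|\mu|$ is Lipschitz with compact support.

*Energy.* Expand $|\nabla u|^2$ by the product rule. With $\lambda=\mathbb E|q_1|^2\le1$, independence gives
$$
\begin{aligned}
\mathbb E|\nabla u|^2&=N\lambda^{N-1}\,\mathbb E|\nabla q_1|^2+N(N-1)\lambda^{N-2}\,\big|\mathbb E[\bar q_1\nabla q_1]\big|^2\\
&\le L^2\big(|\mu(x)|+|b(x)|^2\big)+O(L).
\end{aligned}\tag{8}
$$
Moreover $\kappa^2\,\mathbb E(1-|u|^2)^2\le\kappa^2N\,\mathbb P(\mathcal C_1)=O(L)$. This proves the energy bound.

*Jacobian.* If no $\mathcal C_k$ occurs, then $|u|=1$ near $x$, so $J(u)(x)=0$. The product $w=q_2\cdots q_N$ is independent of $Y_1$, and $\mathbb E|\nabla w|^2=O(L^2)$ as in (8). By symmetry, (1) and (7),
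$$
\begin{aligned}
\mathbb E|J(u)|&\le\frac N2\,\mathbb E\big[\mathbf 1_{\mathcal C_1}|\nabla u|^2\big]\\
&\le\frac N2\,\mathbb P(\mathcal C_1)\,\mathbb E\big(\sqrt2\kappa+C+|\nabla w|\big)^2=\frac L2|\mu(x)|+o(L).
\end{aligned}
$$

*Current.* We have $j(u)=|u|^2\sum X_k$, so
$$\mathbb E\Big|\frac{j(u)}L-b(x)\Big|\le\mathbb E\Big|\frac1L\sum_{k=1}^NX_k-b(x)\Big|+|b(x)|\,N\,\mathbb P(\mathcal C_1).$$
The $X_k$ are independent and integrable, and their common law does not depend on $\kappa$. By the $L^1$ law of large numbers, the right side tends to zero for each $x$. It is bounded uniformly in $x$, so dominated convergence finishes the proof. ∎

**Choice of the sequence.** Let $j_*\in\mathcal Z$. We regard maps on $\omega$ as maps on $\Omega$ independent of $x_3$, so that integration over $\Omega$ becomes integration over $\omega$ with weight $a$. Put
$$\mathcal F_n(u)=\int_\Omega\Big(\frac{e_{\kappa_n}(u)}{L^2}+\frac{|J(u)|}L\Big),\qquad\mathcal F_*=2|J_*|(\Omega)+\frac12\int_\Omega|j_*|^2 .$$
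Fix an integer $k\ge1$. Apply Lemma 6 to $j_*'$, and then Proposition 7 to $b=b_t$ with $t$ small enough. We find $n_k$ such that
$$\mathbb E\Big[\mathcal F_n(u)+k\,\|j(u)/L-j_*\|_{L^1(\Omega)}\Big]\le\mathcal F_*+\frac1k\qquad\text{for all }n\ge n_k .$$
For each such $n$, some realization of $u$ satisfies the same bound. Take the $n_k$ strictly increasing, and let $u_n$ be such a realization for $n_k\le n<n_{k+1}$. Set $u_n=1$ for $n<n_1$. Then
$$|u_n|\le1,\qquad j(u_n)/L\to j_*\text{ in }L^1(\Omega),\qquad\limsup\mathcal F_n(u_n)\le\mathcal F_* .\tag{9}$$

**Convergence of currents and Jacobians.** Since $|j(u_n)|\le|\nabla u_n|$, the fields $j(u_n)/L$ are bounded in $L^2$. By interpolation they converge to $j_*$ in $L^p$ for every $p<2$.

By (9), the Jacobians $J(u_n)/L$ are bounded in $L^1$ and converge to $J_*$ as distributions. They therefore converge weakly as measures, and Lemma 5 gives (3).

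**Convergence of the energy.** Lower semicontinuity of the total variation gives $\liminf\int_\Omega|J(u_n)|/L\ge|J_*|(\Omega)$. Subtracting this from (9) yields
$$\limsup\frac1{L^2}\int_\Omega e_{\kappa_n}(u_n)\le|J_*|(\Omega)+\frac12\int_\Omega|j_*|^2 .\tag{10}$$
Take $A_n=L\hat A$. The field term and the term containing $(\partial_3-iA_{n,3})u_n$ vanish, whatever $\varepsilon_n$ is. Hence
$$I_n(u_n,A_n)=\frac1{L^2}\int_\Omega e_{\kappa_n}(u_n)-\int_\Omega\hat A\cdot\frac{j(u_n)}L+\frac12\int_\Omega|\hat A|^2|u_n|^2 .$$
The energy bound gives $|u_n|^2\to1$ in $L^2$. By (9) and (10), therefore, $\limsup I_n(u_n,A_n)\le I_*(j_*)$. Part (i) gives the matching lower bound, because by Step 2 the limit current it produces must be $j_*$. This proves (ii). ∎

It follows that (10) holds as a limit with equality. Then (9) gives $\int_\Omega|J(u_n)|/L\to|J_*|(\Omega)$. No mass is lost at the boundary, so the weak convergence of the Jacobians in (ii) holds against all bounded continuous functions on $\Omega$.

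## 5. The printed statement in [1]

In each of the following places we have stated what the proof in [1] addresses. The literal alternative is false.

1. **The modulus.** The statement in [1] reads $|u_n|^2\to1$ in $L^4$. Its proof, like our Step 1, gives $|u_n|\to1$ in $L^4$ and $|u_n|^2\to1$ in $L^2$. Take a compactly supported real function $\psi\in H^1(\Omega)\setminus L^8(\Omega)$, and let $u_n=1+\psi/\kappa_n$ and $A_n=L\hat A$. The energies $I_n$ are bounded, but $|u_n|^2\notin L^4$.

2. **The test functions.** The compactness statement in [1] is written in the dual of $C^{0,\gamma}(\Omega)$, while its proof uses test functions vanishing on $\partial\Omega$. This restriction is needed. Let $\omega$ be the unit disc, $f=0$, $g=1$, $H=0$ and $A=0$. Put $u=1+LM^{-1/2}(x_1+ix_2)^M$ with $M=\lceil\kappa\rceil$. Then $\int_\Omega e_\kappa(u)=O(L^2)$, but $\int_\Omega J_3(u)/L=\pi L\to\infty$.

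3. **The constant.** The last term of (2) is omitted from the statement of the upper bound in [1]. It appears at the end of the proof there, and the lower bound in (i) forces it.
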